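\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\fam{\mathscr V}
\def\hole{\mathscr U}

\title[Instability of minimality with non-zero SAF invariant]{Covers of Arnoux--Rauzy transformations and instability of minimality with non-zero SAF invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A minimal interval exchange transformation is called stably minimal if all nearby transformations with the same integral linear relations between the lengths are minimal, too. I.\,Dynnikov and A.\,Skripchenko conjectured that this happens if and only if the Sah--Arnoux--Fathi invariant is not zero. In genus~$g$, instability would then require at least~$g$ independent relations between the absolute periods. We disprove the conjecture by showing that three relations are enough in arbitrarily large genus. The smallest of our examples exchanges thirteen intervals. We also prove that three is the exact threshold: a minimal transformation whose absolute periods satisfy at most two independent relations is always stably minimal.
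\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An interval exchange transformation (IET) with an irreducible permutation is minimal as soon as its lengths are rationally independent~\cite{K1}, and it is uniquely ergodic for almost all lengths~\cite{M,V2}. Neither theorem says anything about a family of IETs defined by linear equations with integer coefficients. In some families of this kind minimality survives small perturbations, and in others it does not. The present paper is concerned with the border between the two cases. We begin by recalling how the question arose.

In 1981, P.\,Arnoux and J.-C.\,Yoccoz~\cite{AY} found a minimal IET whose Sah--Arnoux--Fathi (SAF) invariant~\cite{A} vanishes, as it does for periodic IETs. Ten years later, P.\,Arnoux and G.\,Rauzy~\cite{AR} included this example in a family of genus three with three parameters. The minimal members of that family are the totally irrational points of a fractal of zero measure, the Rauzy gasket~\cite{L,AS}. Each of them is a limit of members having periodic orbits.

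Similar behavior was met in S.\,Novikov's problem on plane sections of 3-periodic surfaces~\cite{N,Z,DD}, and in A.\,Nogueira's work on IETs with flips~\cite{No}. I.\,Dynnikov, P.\,Hubert, and A.\,Skripchenko~\cite{DHS} showed that several of the constructions leading to the Rauzy gasket produce the same foliations. They also proved that a minimal Arnoux--Rauzy IET has at most two ergodic measures. Examples with two had appeared in~\cite{DS1}.

In 2017, I.\,Dynnikov and A.\,Skripchenko~\cite{DS2} proposed a common explanation of these phenomena. Let~$T_{\pi,a}$ be the IET with permutation~$\pi$ and length vector~$a$, and let~$V(a)$ be the smallest rational subspace containing~$a$. A minimal IET~$T_{\pi,a}$ is called \emph{stably minimal} if~$T_{\pi,b}$ is minimal for all~$b$ close to~$a$ with~$V(b)=V(a)$. The restrictions satisfied by~$a$ are called \emph{rich} if the intersection form of the suspension surface vanishes on~$V(a)$, and \emph{poor} otherwise. They are rich if and only if the SAF invariant is zero. The conjecture of~\cite{DS2} is that
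\begin{quote}
\emph{a minimal IET is stably minimal if and only if its restrictions are poor.}
\end{quote}
It is proved there that poor restrictions do imply stability for uniquely ergodic IETs. For IETs of rank two, stability goes back to M.\,Boshernitzan~\cite{B}.

We show that the conjecture is false. To say by how much, let~$g$ be the genus of the suspension surface. The translations used by~$T_{\pi,a}$ generate the group of absolute periods of that surface. If this group has rank~$2g-\delta$, we call~$\delta$ the \emph{defect} of the IET. Rich restrictions force~$\delta\geqslant g$, so the conjecture predicts stability whenever~$\delta<g$. The true threshold does not grow with the genus.

Section~\ref{restr-sec} fixes the notation. In Section~\ref{family-sec}, we introduce a family of IETs which contains cyclic covers of the Arnoux--Rauzy ones, and in Section~\ref{renorm-sec} we renormalize it. Section~\ref{holes-sec} singles out a subfamily of codimension three and finds periodic orbits in it. The examples are constructed in Section~\ref{example-sec}, with the following outcome.

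\begin{theorem}\label{main-th}
Let~$k\geqslant2$. Put~$g=3k$ if~$k$ is odd, and~$g=3k-1$ if~$k$ is even. There is an irreducible IET~$T_{\pi,a}$ of~$6k+1$ intervals and genus~$g$ such that\emph:
\begin{itemize}
\item[{\rm(i)}] $T_{\pi,a}$ is minimal\emph;
\item[{\rm(ii)}] its defect is three, so its restrictions are poor and its SAF invariant is not zero\emph;
\item[{\rm(iii)}] $a$ lies in the closure of an open subset of~$V(a)$ consisting of vectors~$b$ for which~$T_{\pi,b}$ has a periodic orbit.
\end{itemize}
In particular, $T_{\pi,a}$ is not stably minimal.
\end{theorem}

In Section~\ref{stable-sec}, we give a sufficient condition for stability in terms of all invariant measures of the transformation (Proposition~\ref{criterion-prop}). It implies that the number three cannot be lowered.

\begin{theorem}\label{two-th}
Every minimal IET of defect at most two is stably minimal.
\end{theorem}

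The idea behind Theorem~\ref{main-th} is the following. A cover of an Arnoux--Rauzy IET may have more invariant measures than the base. Measuring lengths with one that is not invariant under the deck group removes most of the relations between the periods, and makes the SAF invariant non-zero. The three absolute relations inherited from the base can be kept, however, and they are all that the periodic orbits of the nearby IETs need in order to persist.

The use of covers to produce extra invariant measures is due to W.\,Veech~\cite{V1}, and the use of rapidly growing powers of matrices to M.\,Keane~\cite{K2}. Our limit procedure follows the one applied to Arnoux--Rauzy IETs in~\cite{DS1,DHS}.

\begin{remark}
Theorem~\ref{main-th} refutes the implication `poor~$\Rightarrow$ stable'. We do not settle the opposite implication, nor the stronger conjecture of~\cite{DS2} that minimality has probability zero under rich restrictions.
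\end{remark}

\section{Restrictions and stable minimality}\label{restr-sec}

We use the conventions of~\cite{DS2}, except that the total length is not normalized. Let~$\pi\in S_d$ be irreducible. For~$a\in\R^d$, put
$$x_i(a)=\sum_{j\leqslant i}a_j,\qquad\widetilde x_i(a)=\sum_{j\leqslant i}a_{\pi(j)},\qquad
\tau_i(a)=\widetilde x_{\pi^{-1}(i)}(a)-x_i(a).$$
We write~$|a|$ for the sum of the coordinates of~$a$, and~$a>0$ if all of them are positive. For~$a>0$, the IET~$T_{\pi,a}$ acts on~$[0,|a|)$ and translates the interval~$I_i=[x_{i-1}(a),x_i(a))$ by~$\tau_i(a)$. It is \emph{minimal} if all its orbits are dense.

The bilinear form
$$\langle u,a\rangle=\sum_{i=1}^du_i\tau_i(a)$$
is skew-symmetric. It is the intersection form of the suspension surface, and its rank is~$2g$. Its kernel is that of the linear map~$\tau=(\tau_1,\ldots,\tau_d)$. Orthogonal complements are taken with respect to this form.

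The \emph{visit vector} of an orbit segment~$x,T_{\pi,a}(x),\ldots,T_{\pi,a}^{n-1}(x)$ is the vector~$u\in\Z^d$ whose~$i$th coordinate is the number of points of the segment in~$I_i$. We have
\begin{equation}\label{visit-eq}
T_{\pi,a}^n(x)-x=\langle u,a\rangle.
\end{equation}

\begin{definition}
A \emph{restriction} satisfied by~$a$ is an integral linear function that vanishes at~$a$. The intersection of the kernels of all these functions is denoted by~$V(a)$. The restrictions of~$T_{\pi,a}$ are \emph{rich} if~$V(a)\subset V(a)^\perp$, and \emph{poor} otherwise. The \emph{defect} of~$T_{\pi,a}$ is
$$\delta=2g-\dim_\Q\bigl(\Q\tau_1(a)+\ldots+\Q\tau_d(a)\bigr).$$
\end{definition}

The equivalence of richness and vanishing of the SAF invariant is proved in~\cite{DS2}. Since~$\tau$ is defined over~$\Q$, we have
\begin{equation}\label{defect-eq}
\dim\tau\bigl(V(a)\bigr)=2g-\delta,\qquad\dim\tau\bigl(V(a)^\perp\bigr)=\delta.
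\end{equation}
Hence, rich restrictions imply~$\delta\geqslant g$. Note also that~$V(b)=V(a)$ for almost all~$b\in V(a)$.

The first return map of an IET~$T$ to a half-open interval~$J$ is an IET with finitely many return times~\cite{K1}. Therefore, the union of all iterates of~$J$ is already the union of finitely many of them. This has two well-known consequences.

\begin{lemma}\label{keane-lem}
If~$T$ is not minimal, then it has a non-empty proper invariant subset which is a finite union of half-open intervals. If~$T$ is minimal, then, for any half-open interval~$J$, all sufficiently long orbit segments meet~$J$.
\end{lemma}

\section{Unrolled Arnoux--Rauzy IETs}\label{family-sec}

Fix~$k\geqslant1$ and put~$N=6k$. The coordinates in~$\R^N$ are indexed by~$\Z/N\Z$, and the standard basis is denoted by~$e_j$. A vector~$w\in\R^N$ is also viewed as an~$N$-periodic sequence.

For~$w>0$, cut the real line into half-open intervals~$J_j$, $j\in\Z$, of lengths~$w_j$, placed in the order
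\begin{equation}\label{top-eq}
\ldots,J_0,J_3,\ J_2,J_5,\ J_4,J_7,\ldots
\end{equation}
More precisely, define~$\xi_b$ by~$\xi_0=0$ and~$\xi_{b+1}=\xi_b+w_{2b}+w_{2b+3}$. The \emph{block}~$B_b=[\xi_b,\xi_{b+1})$ consists of~$J_{2b}$ followed by~$J_{2b+3}$.

\begin{definition}
The map~$G_w:\R\rightarrow\R$ is given by
\begin{equation}\label{G-eq}
G_w(x)=x+(-1)^{j+1}(w_{j-1}+w_{j+1}),\qquad x\in J_j.
\end{equation}
It commutes with the translation by~$|w|$. The induced map of the circle~$\R/|w|\Z$ is denoted by~$T_w$.
\end{definition}

Put~$\eta_b=\xi_b-w_{2b-1}-w_{2b+1}$. Then
$$G_w(J_{2b})=[\eta_b,\eta_b+w_{2b}),\qquad G_w(J_{2b-1})=[\eta_b+w_{2b},\eta_{b+1}).$$
So, $G_w$ is a bijection, and the images of the intervals follow in the order
\begin{equation}\label{bottom-eq}
\ldots,J_0,J_{-1},\ J_2,J_1,\ J_4,J_3,\ldots
\end{equation}

\begin{remark}
Let~$w$ be~$3$-periodic, with~$(w_0,w_2,w_4)=\frac12(\lambda_1,\lambda_2,\lambda_3)$ and~$\lambda_1+\lambda_2+\lambda_3=1$. Then~$G_w$ moves the two halves of a block of length~$\lambda_i$ by~$\mp(1-\lambda_i)/2$. Modulo~$1$, this is the Arnoux--Rauzy IET~$T^{\mathrm{AR}}_\lambda$ of~\cite{AR,DHS}, and~$T_w$ is a~$k$-fold cyclic cover of it.
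\end{remark}

We now present~$T_w$ as an exchange of intervals. Suppose that
\begin{equation}\label{chart-eq}
w>0,\qquad w_0>w_{-1}+w_1,
\end{equation}
and cut the circle at~$0$. The point~$G_w^{-1}(0)=w_{-1}+w_1$ splits~$J_0$ into a left part~$J_0^-$ and a right part~$J_0^+$. Thus, $T_w$ exchanges the~$N+1$ intervals
$$J_0^-,J_0^+,J_3,J_2,J_5,\ldots,J_{N-2},J_{N+1},$$
whose length vector is
$$\iota(w)=(w_{-1}+w_1,\ w_0-w_{-1}-w_1,\ w_3,w_2,w_5,\ldots,w_{N-2},w_{N+1}).$$
By~\eqref{bottom-eq}, their images follow in the order
$$J_0^+,J_{N-1},\ J_2,J_{N+1},\ J_4,J_3,\ \ldots,\ J_{N-2},J_{N-3},\ J_0^-.$$
This defines a permutation~$\pi_k\in S_{N+1}$ independent of~$w$, and we have~$T_w=T_{\pi_k,\iota(w)}$. The permutation is irreducible, because the first interval goes to the last place. The linear map~$\iota:\R^N\rightarrow\R^{N+1}$ is integral and injective.

\begin{lemma}\label{genus-lem}
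Let~$K=\{w\in\R^N:w_{j-1}+w_{j+1}=0\text{ for all }j\}$. Then the kernel of~$\tau\circ\iota$ is~$K$, and the genus~$g$ of~$\pi_k$ satisfies~$2g=N-\dim K$. Thus, $g=3k$ for odd~$k$, and~$g=3k-1$ for even~$k$.
\end{lemma}

\begin{proof}
The translations of~$T_{\pi_k,\iota(w)}$ are those in~\eqref{G-eq}, except that~$|w|$ is added on~$J_0^-$ and subtracted on~$J_{N-1}$ and~$J_{N+1}$. These formulas for~$\tau(\iota(w))$ extend to all~$w$ by linearity. In~$\langle\iota(u),\iota(w)\rangle$ the three corrections cancel, which gives
$$\langle\iota(u),\iota(w)\rangle=\sum_{j\in\Z/N\Z}(-1)^{j+1}u_j(w_{j-1}+w_{j+1}).$$
The kernel of this form on~$\R^N$ is~$K$. Hence, $\ker(\tau\circ\iota)\subset K$ and~$2g\geqslant N-\dim K$.

Conversely, $w\in K$ implies~$|w|=0$, and so~$\tau(\iota(w))=0$. Therefore, $2g\leqslant N+1-\dim K$. It remains to note that~$\dim K$ is~$0$ for odd~$k$ and~$2$ for even~$k$.
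\end{proof}

\section{Renormalization and minimality}\label{renorm-sec}

For~$i\in\Z/3\Z$, define linear maps~$D_i$ and~$E_i$ of~$\R^N$ by
$$D_iw=\sum_{j\equiv i\ (\mathrm{mod}\,3)}(w_{j-1}+w_{j+1})e_j,\qquad E_i=\mathrm{id}+D_i.$$
If~$j\equiv i$, then~$D_ie_j=0$. Otherwise, $D_ie_j=e_{j'}$, where~$j'$ is the one of the numbers~$j\pm1$ that is congruent to~$i$. In particular, $E_i^p=\mathrm{id}+pD_i$.

For~$k=1$, the~$E_i$ are the matrices~$N_i$ of~\cite{DHS} up to a renumbering. For any~$k$, they are the matrices of Penner's construction~\cite{P} for a closed chain of~$N$ curves.

The sum~$D_0+D_1+D_2$ is the adjacency matrix of a cycle, which is a connected graph. This implies the following.

\begin{lemma}\label{positive-lem}
Let~$i_1i_2\ldots$ be a word in which each of the three letters occurs infinitely often. Then all entries of~$E_{i_1}\ldots E_{i_n}$ are positive for large~$n$, and all column sums tend to infinity with~$n$.
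\end{lemma}

\begin{lemma}\label{step-lem}
Let~$w=E_iw'$ with~$w'>0$. Call a block~$B_b$ \emph{large} if~$2b\equiv i\ (\mathrm{mod}\,3)$, and call the intervals between consecutive large blocks \emph{gaps}. Then~$G_w$ maps the gaps into the large blocks. After the gaps are collapsed, the first return map of~$G_w$ to the union of the large blocks becomes~$G_{w'}$, up to a choice of the origin.

In particular, if~$T_{w'}$ has a periodic orbit, then so does~$T_w$.
\end{lemma}

\begin{proof}
Write~$G$ for~$G_w$. Let~$B_b=J_j\cup J_{j+3}$ be a large block, where~$j=2b$. The gap on its right consists of~$J_{j+2},J_{j+5},J_{j+4},J_{j+7}$. The gap on its left contains~$J_{j-1}$ and~$J_{j+1}$.

The map~$G$ moves~$J_j$ to the left by~$w_j-w'_j$, and~$J_{j+3}$ to the right by~$w_{j+3}-w'_{j+3}$. Let~$J'_j$ be the rightmost part of~$J_j$ of length~$w'_j$, and let~$J'_{j+3}$ be the leftmost part of~$J_{j+3}$ of length~$w'_{j+3}$. Then~$G(J'_j)$ starts at~$\xi_b$, and~$G(J'_{j+3})$ ends at~$\xi_{b+1}$. By~\eqref{bottom-eq}, the block~$B_b$ is tiled, from left to right, by
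\begin{equation}\label{block-eq}
G(J'_j),\ G(J_{j-1}),\ G(J_{j+2}),\ G(J_{j+1}),\ G(J_{j+4}),\ G(J'_{j+3}),
\end{equation}
and the gap on its right is tiled by
\begin{equation}\label{gap-eq}
G(J_{j+3}\setminus J'_{j+3}),\ G(J_{j+6}\setminus J'_{j+6}).
\end{equation}
In particular, the gaps are mapped into the large blocks.

Once the gap is collapsed, the sets~$J_{j+3}\setminus J'_{j+3}$ and~$J_{j+6}\setminus J'_{j+6}$ form a single interval, which~$G$ translates onto the gap. For~$J_l$ contained in a gap, put~$J'_l=G^{-1}(J_l)$. This is an interval of the collapsed line, and its length is~$w_l=w'_l$.

The intervals~$J'_l$, $l\in\Z$, follow in the order~\eqref{top-eq}. The first return map translates each of them, and by~\eqref{block-eq} the images follow in the order~\eqref{bottom-eq}. So, the first return map differs from~$G_{w'}$ by a constant. This constant is zero, since~$J'_j$ is moved by~$-(w'_{j-1}+w'_{j+1})$.
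\end{proof}

\begin{proposition}\label{minimal-prop}
Let~$i_1i_2\ldots$ be a word in which each letter occurs infinitely often. Suppose that~$w\ne0$, and that all the vectors~$w^{(n)}=(E_{i_1}\ldots E_{i_n})^{-1}w$ are non-negative. Then all of them are positive, and~$T_w$ is minimal.
\end{proposition}

\begin{proof}
By Lemma~\ref{positive-lem}, we have~$w^{(n)}>0$ for all~$n$, and~$|w^{(n)}|\rightarrow0$.

Suppose that~$T_w$ is not minimal. By Lemma~\ref{keane-lem}, it has a non-empty proper invariant set~$Y$ which is a finite union of half-open intervals. We lift~$Y$ to~$\R$. Applying Lemma~\ref{step-lem} repeatedly, we obtain from~$Y$ a set~$Y^{(n)}$ invariant under~$G_{w^{(n)}}$. Let~$m^{(n)}\in\R^N$ be the vector of Lebesgue measures of the intersections of~$Y^{(n)}$ with the intervals~$J_l$ of~$G_{w^{(n)}}$.

We first show that~$m^{(n)}>0$ for all~$n$. The argument is an adaptation of the treatment of the seventh parameter in~\cite{DHS}. Consider one step, in the notation of the proof of Lemma~\ref{step-lem}, with sets~$Y,Y'$ and vectors~$m,m'$. Define the \emph{flux} of~$Y$ by
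$$\Phi=\mathrm{Leb}\{y\in Y:y<x\leqslant G(y)\}-\mathrm{Leb}\{y\in Y:G(y)<x\leqslant y\}.$$
It does not depend on~$x$, because~$G$ preserves the Lebesgue measure on~$Y$. Taking~$x=\xi_b$ and~$x=\xi_{b+1}$, we get from~\eqref{block-eq} and~\eqref{gap-eq} that
\begin{equation}\label{flux-eq}
m_j=m'_j+m_{j-1}+m_{j+1}-\Phi,\qquad m_{j+3}=m'_{j+3}+m_{j+2}+m_{j+4}+\Phi.
\end{equation}
In particular, $|\Phi|\leqslant|w|$. For~$J_l$ in a gap, we have~$m_l=m'_l$.

Now take for~$x$ the common endpoint of~$J_j$ and~$J_{j+3}$. All points carried across~$x$ by~$G$ lie in the two gaps adjacent to~$B_b$. Their~$G$-preimages are exactly the points carried across~$x$ by the first return map, and the directions of crossing are the same. Hence, $Y'$ has the same flux as~$Y$.

Thus, $|\Phi|\leqslant|w^{(n)}|$ for all~$n$, so~$\Phi=0$. Then~\eqref{flux-eq} says that~$m^{(n-1)}=E_{i_n}m^{(n)}$. Since~$m^{(0)}\ne0$, Lemma~\ref{positive-lem} gives~$m^{(n)}>0$.

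The same applies to the complement of~$Y$. Therefore, at every step, each interval~$J_l$ contains a boundary point of~$Y^{(n)}$ in its interior.

Finally, we count boundary points modulo the period. A boundary point of~$Y'$ is either a boundary point of~$Y$ interior to a large block, or a collapsed gap. Each gap consists of four intervals~$J_l$, so it contains at least four boundary points of~$Y$. Thus, the number of boundary points strictly decreases at every step. This cannot go on forever, a contradiction.
\end{proof}

\section{Three restrictions and periodic orbits}\label{holes-sec}

\begin{definition}
For~$i\in\Z/3\Z$, put
$$A_i(w)=\sum_{j\equiv i\ (\mathrm{mod}\,3)}(-1)^jw_j,$$
where~$j$ runs over~$\Z/N\Z$. The subspace of~$\R^N$ given by~$A_0=A_1=A_2=0$ is denoted by~$\fam$.
\end{definition}

For~$k=1$, this is the Arnoux--Rauzy family. For any~$k$, the subspace~$\fam$ has codimension three and contains the vector~$\mathbf1=(1,\ldots,1)$.

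\begin{lemma}\label{invariant-lem}
We have~$E_i(\fam)=\fam$ and~$K\subset\fam$. If~$w$ satisfies~\eqref{chart-eq} and~$V(w)=\fam$, then the defect of~$T_{\pi_k,\iota(w)}$ is three.
\end{lemma}

\begin{proof}
We have
$$A_i(D_iw)=-A_{i-1}(w)-A_{i+1}(w),\qquad A_{i\pm1}(D_iw)=0.$$
This proves the first equality. If~$w\in K$, then~$D_iw=0$ for all~$i$. Hence, all three sums~$A_{i-1}(w)+A_{i+1}(w)$ vanish, and~$w\in\fam$.

If~$V(w)=\fam$, then~$V(\iota(w))=\iota(\fam)$. By Lemma~\ref{genus-lem}, the image of this subspace under~$\tau$ has dimension~$N-3-\dim K=2g-3$. The last claim now follows from~\eqref{defect-eq}.
\end{proof}

The role of the central triangle removed in the construction of the Rauzy gasket is played here by the cone
$$\hole=\Bigl\{\sum_{j\in\Z/N\Z}u_j(e_j+e_{j+1}):u>0\Bigr\}.$$

\begin{proposition}\label{hole-prop}
The set~$\hole\cap\fam$ is open in~$\fam$. For any~$w\in\hole$, the map~$T_w$ has a periodic orbit.
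\end{proposition}

\begin{proof}
The vectors~$e_j+e_{j+1}$ span the hyperplane~$A_0+A_1+A_2=0$. So, $\hole$ is open in this hyperplane, which contains~$\fam$.

Let~$w_j=u_{j-1}+u_j$ with~$u>0$. The point~$y_b=\xi_b+u_{2b-1}$ lies in~$J_{2b}$. Since~$\xi_b=\xi_{b-1}+w_{2b-2}+w_{2b+1}$, we have
$$G_w(y_b)=\xi_{b-1}+w_{2b-2}+u_{2b-1}-w_{2b-1}=\xi_{b-1}+u_{2b-3}=y_{b-1}.$$
The points~$y_b$ project to an orbit of~$T_w$ of period~$N/2$.
\end{proof}

\section{Unstably minimal IETs with poor restrictions}\label{example-sec}

Choose positive integers~$p_0,p_1,\ldots$, and put
$$P_0=\mathrm{id},\qquad P_n=E_0^{p_0}E_1^{p_1}\ldots E_{n-1}^{p_{n-1}},$$
where the indices of the matrices are read modulo three. Let~$Q_n$ be the largest column sum of~$P_n$. We demand that
\begin{equation}\label{growth-eq}
p_n\geqslant2^nQ_n^2\quad\text{for all }n.
\end{equation}
Since~$Q_{n+1}\leqslant(1+p_n)Q_n$, one can take, for instance, $p_n=2^{5^n}$.

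Denote by~$S$ the shift~$e_j\mapsto e_{j+1}$, and by~$Z$ the span of the vectors~$e_j$ with~$j\equiv0\ (\mathrm{mod}\,3)$. Put~$Z_0=Z\cap\fam$. Then~$S^3Z_0=Z_0$, and
\begin{equation}\label{sum-eq}
\fam=S^nZ_0\oplus S^{n+1}Z_0\oplus S^{n+2}Z_0\quad\text{for any }n.
\end{equation}
For~$z\in Z$, we have
\begin{equation}\label{shift-eq}
D_nS^{n+1}z=S^nz,\qquad D_nS^{n+2}z=S^{n+3}z.
\end{equation}

Define~$v_n(z)=P_nS^nz$. The matrix~$P_n$ commutes with~$S^3$, so its~$j$th column sum depends only on the residue of~$j$ modulo three. We denote this sum by~$q_n$ if~$j\equiv n$, and by~$q'_n$ if~$j\equiv n+1$. It follows from~\eqref{shift-eq} that
\begin{equation}\label{rec-eq}
v_{n+1}(z)=p_nv_n(z)+P_nS^{n+1}z,\qquad q_{n+1}=p_nq_n+q'_n.
\end{equation}
Below, $\|\cdot\|$ is the~$\ell^1$-norm.

\begin{lemma}\label{limit-lem}
For any~$z\in Z$, the limit~$\mu(z)=\lim_nv_n(z)/q_n$ exists, and
$$\|q_n\mu(z)-v_n(z)\|\leqslant2^{2-n}\|z\|.$$
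The map~$\mu$ is linear. It satisfies~$|\mu(z)|=|z|$ and~$\mu(Z_0)\subset\fam$.
\end{lemma}

\begin{proof}
By~\eqref{rec-eq} and~\eqref{growth-eq},
$$\Bigl\|\frac{v_{n+1}(z)}{q_{n+1}}-\frac{v_n(z)}{q_n}\Bigr\|
=\frac1{q_{n+1}}\Bigl\|P_nS^{n+1}z-\frac{q'_n}{q_n}v_n(z)\Bigr\|
\leqslant\frac{2Q_n\|z\|}{p_n}\leqslant\frac{2^{1-n}\|z\|}{Q_n}.$$
The sequence~$Q_n$ does not decrease, and~$q_n\leqslant Q_n$. Summing these estimates proves the first claim. The others hold because~$|v_n(z)|=q_n|z|$ and~$P_n(\fam)=\fam$.
\end{proof}

\begin{lemma}\label{generic-lem}
For Lebesgue almost all~$z\in Z_0$, we have~$V(\mu(z))=\fam$.
\end{lemma}

\begin{proof}
There are only countably many integral linear functions. So, it suffices to show that such a function~$f$ vanishes on~$\fam$ whenever it vanishes on the whole of~$\mu(Z_0)$.

For an integer vector~$z\in Z_0$, the integer~$f(v_n(z))$ tends to zero by Lemma~\ref{limit-lem}. Applying this to a basis of~$Z_0$, we see that~$f$ vanishes on~$P_nS^nZ_0$ for all large~$n$. By~\eqref{rec-eq}, it also vanishes on~$P_nS^{n+1}Z_0$ for all large~$n$. Next, \eqref{shift-eq} gives
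$$P_nS^{n+2}z=P_{n+1}S^{n+2}z-p_nP_nS^{n+3}z,$$
so~$f$ vanishes on~$P_nS^{n+2}Z_0$, too. By~\eqref{sum-eq}, it vanishes on~$P_n(\fam)=\fam$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-th}]
The vectors~$z\in Z_0$ with~$z_j>0$ for all~$j\equiv0\ (\mathrm{mod}\,3)$ form a non-empty open subset of~$Z_0$. Choose such a~$z$ for which the conclusion of Lemma~\ref{generic-lem} holds, and put
$$w=\mu(z),\qquad a=\iota(w),\qquad\pi=\pi_k.$$

(i) We have~$|w|=|z|>0$. For any~$n$, the vector~$P_n^{-1}w$ is the limit, as~$l\rightarrow\infty$, of the non-negative vectors~$P_n^{-1}v_l(z)/q_l$. Therefore, Proposition~\ref{minimal-prop} applies to~$w$ and the word~$0^{p_0}1^{p_1}2^{p_2}0^{p_3}\ldots$, and~$T_w$ is minimal. Moreover, $E_0^{-1}w>0$. So, $w$ satisfies~\eqref{chart-eq}, and~$T_w=T_{\pi,a}$.

(ii) The defect is three by Lemma~\ref{invariant-lem}. By Lemma~\ref{genus-lem}, the genus is as stated. It is at least five, so it exceeds the defect, and the restrictions are poor.

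(iii) For~$n\geqslant2$, write~$P_n=P'_nE_{n-1}$. Then~$P'_n$ is a product of the matrices~$E_i$ that begins with~$E_0$. Put
$$\mathscr O=\bigcup_{n\geqslant2}P'_n(\hole\cap\fam).$$
By Lemma~\ref{invariant-lem} and Proposition~\ref{hole-prop}, this is an open cone in~$\fam$. Every~$\widetilde w\in\mathscr O$ satisfies~\eqref{chart-eq}. By Proposition~\ref{hole-prop} and Lemma~\ref{step-lem}, the IET~$T_{\pi,\iota(\widetilde w)}=T_{\widetilde w}$ has a periodic orbit.

It remains to show that~$w$ lies in the closure of~$\mathscr O$. By~\eqref{shift-eq}, the vector
$$y_n=E_{n-1}S^nz=S^{n-1}z+S^nz=\sum_jz_j(e_{j+n-1}+e_{j+n})$$
is a non-negative combination of the generators of~$\hole$, and it belongs to~$\fam$. Since~$\mathbf1=\frac12\sum_j(e_j+e_{j+1})$, we have~$y_n+\varepsilon\mathbf1\in\hole\cap\fam$ for all~$\varepsilon>0$. Hence, $v_n(z)=P'_ny_n$ lies in the closure of~$\mathscr O$, and so does~$w=\lim_nv_n(z)/q_n$.

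Thus, $\iota(\mathscr O)$ is the required open subset of~$V(a)=\iota(\fam)$. The vectors~$b$ with~$V(b)=V(a)$ are dense in it, so~$T_{\pi,a}$ is not stably minimal.
\end{proof}

\begin{remark}
For~$k=2$, the genus is five, and the permutation is
$$\pi_2=\left(\begin{array}{*{13}c}1&2&3&4&5&6&7&8&9&10&11&12&13\\
2&11&4&13&6&3&8&5&10&7&12&9&1\end{array}\right).$$
The subspace~$V(a)$ is given by
$$a_1+a_2+a_8=a_3+a_9,\qquad a_4+a_{10}=a_5+a_{11},\qquad a_6+a_{12}=a_7+a_{13},$$
together with the equation~$a_1=a_{11}+a_{13}$ of the image of~$\iota$, which does not contribute to the defect. One can see directly that the restrictions are poor: the vectors~$\iota(e_1-e_7)$ and~$\iota(e_0-e_6)$ lie in~$V(a)$, and their intersection number is~$2$.
\end{remark}

\section{Invariant measures and stability}\label{stable-sec}

We return to an arbitrary irreducible permutation~$\pi\in S_d$. For a measure~$m$ invariant under~$T_{\pi,a}$, put~$\overline m=(m(I_1),\ldots,m(I_d))$.

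Richness means that the vector~$a$, which represents the Lebesgue measure, lies in~$V(a)^\perp$. The next statement shows that the conjecture of~\cite{DS2} becomes true in the direction refuted above once \emph{all} invariant measures are taken into account. For a uniquely ergodic IET it is the stability theorem of~\cite{DS2}, and the vector~$v$ in the proof plays the role of the separating cycle used there.

\begin{proposition}\label{criterion-prop}
Let~$T_{\pi,a}$ be minimal. Suppose that~$\overline m\notin V(a)^\perp$ for every invariant probability measure~$m$. Then~$T_{\pi,a}$ is stably minimal.
\end{proposition}

\begin{proof}
Write~$T=T_{\pi,a}$ and~$V=V(a)$. We will use the following observation. Given finitely many integral linear functions, each of them has the same sign (positive, negative, or zero) at~$a$ and at all~$b\in V$ close enough to~$a$.

For any~$L$, the differences~$T^n(x)-x$ with~$1\leqslant n\leqslant L$ take finitely many values, none of which is zero. So, a sufficiently short interval is visited at most once in~$L$ consecutive steps. It follows that any weak limit of invariant probability measures has no atoms. The same holds for weak limits of uniform measures on orbit segments of growing length. Such limits are therefore invariant, and the measures of the intervals~$I_i$ converge. Thus, the set~$\mathscr K$ of all vectors~$\overline m$ is convex and compact, and it contains all limit points of the normalized visit vectors of long orbit segments.

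The map~$u\mapsto\langle u,\cdot\,\rangle|_V$ takes~$\mathscr K$ to a convex compact subset of~$V^*$ that does not contain zero. Hence, there is~$v\in V$ such that~$\langle u,v\rangle>0$ for all~$u\in\mathscr K$. Then, for some~$L$, the visit vector~$u$ of every orbit segment of~$T$ of length~$L$ satisfies~$\langle u,v\rangle\geqslant1$.

Let~$b$ be close to~$a$, with~$V(b)=V$. Whether a given itinerary of length~$L$ occurs is decided by the signs of finitely many integral linear functions of the lengths. So, $T_{\pi,b}$ has the same itineraries of length~$L$ as~$T$. Therefore, the visit vector~$u$ of any orbit segment of~$T_{\pi,b}$ of length~$n$ satisfies
\begin{equation}\label{drift-eq}
\langle u,v\rangle\geqslant n/L-C,
\end{equation}
where~$C$ does not depend on~$b$.

If such a segment is closed, then~$\langle u,b\rangle=0$ by~\eqref{visit-eq}. This is a restriction satisfied by~$b$, so~$\langle u,v\rangle=0$. Repeating the segment many times contradicts~\eqref{drift-eq}. Thus, $T_{\pi,b}$ has no periodic orbits.

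Similarly, if a segment leads from~$\widetilde x_i(b)$ to~$x_j(b)$, then~$\langle u,v\rangle=x_j(v)-\widetilde x_i(v)$. By~\eqref{drift-eq}, its length is at most a constant~$L'$ independent of~$b$.

Suppose that~$T_{\pi,b}$ is not minimal. Let~$Y$ be an invariant set provided by Lemma~\ref{keane-lem}, and let~$\partial Y$ be the finite set of its boundary points in~$(0,|b|)$. The image of a point of~$\partial Y$ is in~$\partial Y$ unless this point is one of the~$x_j(b)$. Its preimage is in~$\partial Y$ unless it is one of the~$\widetilde x_i(b)$. As there are no periodic orbits, every point of~$\partial Y$ lies on a segment leading from some~$\widetilde x_i(b)$ to some~$x_j(b)$. So, it has the form~$\widetilde x_i(b)+\langle u,b\rangle$ with~$u\in\Z^d$ and~$\|u\|\leqslant L'$.

The equality~$T_{\pi,b}(Y)=Y$ is therefore determined by the order of the values at~$b$ of the finitely many functions
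$$x_i+\langle u,\cdot\,\rangle,\quad\widetilde x_i+\langle u,\cdot\,\rangle,\qquad0\leqslant i\leqslant d,\quad u\in\Z^d,\quad\|u\|\leqslant L'+1.$$
If~$b$ is close enough to~$a$, their values at~$a$ are ordered in the same way. Replacing~$b$ by~$a$ in the formulas for the endpoints of~$Y$ then gives a non-empty proper union of intervals invariant under~$T$. This contradicts the minimality of~$T$.
\end{proof}

The confinement of orbits to a strip, on which the next proof rests, is the idea used in~\cite{B} for IETs of rank two. Here it is applied to the IET defined by another invariant measure.

\begin{proof}[Proof of Theorem~\ref{two-th}]
Suppose that~$T=T_{\pi,a}$ is minimal, has defect at most two, and is not stably minimal. By Proposition~\ref{criterion-prop}, there is an invariant probability measure~$m$ with~$\overline m\in V(a)^\perp$. By~\eqref{defect-eq}, there are integer vectors~$\alpha,\beta\in V(a)^\perp$ and real numbers~$s,t$ such that
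$$\tau(\overline m)=s\,\tau(\alpha)+t\,\tau(\beta).$$
The measure~$m$ has full support, so the function~$h(x)=m([0,x))$ is injective. It satisfies~$h(T(x))-h(x)=\tau_i(\overline m)$ on~$I_i$.

For a point~$x$, let~$u_n$ be the visit vector of the first~$n$ points of its orbit, and put~$F_n=\langle u_n,\alpha\rangle\in\Z$. The numbers
$$h(T^n(x))-h(x)=sF_n+t\langle u_n,\beta\rangle$$
are pairwise distinct and lie in~$(-1,1)$. Hence, $t\ne0$, and the sequence~$F_n$ takes each value at most~$C=2/|t|+1$ times. Its steps are bounded by~$R=\max_i|\tau_i(\alpha)|$. Therefore, $F_n$ tends to~$+\infty$ or to~$-\infty$. We claim that the sign is the same for all~$x$.

The number of times the sequence~$F_n$ crosses a given half-integer is bounded uniformly in~$x$. Let~$c$ be the largest such number, and take a finite itinerary along which some half-integer is crossed~$c$ times. The points with this itinerary form an interval. By Lemma~\ref{keane-lem}, there is~$M$ such that the itinerary occurs in every orbit segment of length~$M$. Put~$H=2R(M+1)$.

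Suppose that along some orbit~$F_n$ rises by more than~$H$ to a value~$F$, and then falls from it by more than~$H$. During the fall, it comes within~$R$ of~$F-H/2$. The next~$M$ steps belong to the fall and stay in~$[F-H,F]$. These steps cross some half-integer of that segment~$c$ times. The rise crosses it once more, which contradicts the choice of~$c$.

Now, if~$F_n\rightarrow+\infty$ for one orbit, then some finite itinerary produces a rise by more than~$H$. By minimality, this itinerary occurs in all orbits. By the previous paragraph, no orbit can have~$F_n\rightarrow-\infty$. The claim follows.

Replacing~$\alpha$ by~$-\alpha$ if needed, we may assume that~$F_n\rightarrow+\infty$ for all~$x$. The numbers~$F_n$ are Birkhoff sums of the function equal to~$\tau_i(\alpha)$ on~$I_i$. So, $F_n/n$ converges for Lebesgue almost all~$x$, and the integral of the limit is~$\langle a,\alpha\rangle$. The limit is non-negative. It is not zero, since~$F_n$ takes each value at most~$C$ times. Hence, $\langle a,\alpha\rangle>0$, which is impossible for~$\alpha\in V(a)^\perp$.
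\end{proof}

We do not know whether the converse of Proposition~\ref{criterion-prop} holds, that is, whether a minimal IET is unstable as soon as one of its invariant measures satisfies~$\overline m\in V(a)^\perp$. For the Lebesgue measure, this is the half of the conjecture of~\cite{DS2} that we leave open. Theorem~\ref{main-th} shows that the other invariant measures cannot be left out of the criterion.

\end{document}
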